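# A short proof of the reverse Hölder criterion for Riesz transforms on exterior Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Lin proved that the Riesz transform of a Dirichlet or Neumann elliptic operator on an exterior Lipschitz domain is bounded on $L^p$ if and only if local solutions satisfy a reverse Hölder inequality. Here $2<p<n$ in the Dirichlet case and $2<p<\infty$ in the Neumann case. We give one short proof of both results. Sufficiency follows from an energy estimate and a Vitali covering argument, applied directly at the exponent $p$.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be an exterior Lipschitz domain. That is, $\Omega$ is open and connected, has compact complement, and near each boundary point is the region above a rotated Lipschitz graph. Let $A$ be a measurable real symmetric matrix function with $\Lambda^{-1}|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2$. It suffices to consider real functions.

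Put $V=H^1_0(\Omega)$ in the *Dirichlet case* and $V=H^1(\Omega)$ in the *Neumann case*. Let $L=-\operatorname{div}A\nabla$ be the self-adjoint operator with form domain $V$, so that
$$a(u,v):=\int_\Omega A\nabla u\cdot\nabla v=\langle L^{1/2}u,L^{1/2}v\rangle\qquad(u,v\in V).$$
Since $L$ is injective, the map $L^{1/2}u\mapsto\nabla u$ extends to a bounded operator $\nabla L^{-1/2}$ on $L^2(\Omega)$.

A *solution in a ball $B$* is a function $h\in H^1(\Omega\cap B)$ such that $\eta h\in V$ for all $\eta\in C_c^\infty(B)$, and $a(h,\varphi)=0$ for all $\varphi\in V$ vanishing outside a compact subset of $B$. This is the weak form of $Lh=0$ in $\Omega\cap B$ with the boundary condition on $\partial\Omega\cap B$.

Given $\beta>1$, call a ball $B$ *admissible* if

- in the Dirichlet case, $\beta B\subset\Omega$ or $B$ is centred on $\partial\Omega$;
- in the Neumann case, $B$ is centred in $\Omega$.

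**Theorem** (Jiang–Lin [JL, Theorems 1.1 and 1.2]). *Let $2<p<n$ in the Dirichlet case and $2<p<\infty$ in the Neumann case. The following are equivalent.*

$(R_p)$ *The operator $\nabla L^{-1/2}$ is bounded on $L^p(\Omega)$.*

$(RH_p)$ *There are $C>0$ and $1<\alpha<\beta$ such that, for every admissible ball $B$ of radius $r$ and every solution $h$ in $\beta B$,*
$$\Big(\frac1{|\Omega\cap B|}\int_{\Omega\cap B}|\nabla h|^p\Big)^{1/p}\le\frac Cr\,\frac1{|\Omega\cap\alpha B|}\int_{\Omega\cap\alpha B}|h|.$$

### Previous proofs

The criterion goes back to Shen [Sh] for $\mathbb R^n$ and bounded Lipschitz domains; see also Auscher–Coulhon [AC]. The Dirichlet proof in [JL] follows their route. It combines three results by interpolation and duality:

1. The reverse inequality $\|L^{1/2}u\|_q\lesssim\|\nabla u\|_q$ for $q<2$. This uses Littlewood–Paley theory, a comparison of heat kernels, and the Auscher–Tchamitchian square root theorems.
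2. A good-$\lambda$ estimate for $\nabla L^{-1}\operatorname{div}$ at exponents below $p$. This uses the boundedness of the Riesz transform below $2$.
3. The improvement of $(RH_p)$ to $(RH_{p+\varepsilon})$. This uses Gehring's lemma and a separate analysis of large balls.

The Neumann case is deduced in [JL] from two-sided heat kernel bounds on inner uniform domains and the general equivalence [CJKS, Theorem 1.9], which in turn rests on [ACDH].

Among later works, Jiang–Yang [JY] treat the Dirichlet case for $p\ge n$. He [H1] reproves the applications of the Theorem to VMO coefficients, using a parametrix and Fredholm theory. On manifolds, He [H2] proves a Riesz estimate with a Hardy term, analogous to (7) below, by way of reverse and Hodge estimates. I know of no other proof of the Theorem itself.

### What is new

The statement is due to Jiang and Lin. The contribution here is a proof of $(RH_p)\Rightarrow(R_p)$ that needs none of steps 1–3 and no previous $L^p$ theorem on Riesz transforms. It has two ingredients.

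- **Lemma 1.** On every ball, the energy distance from $u$ to a solution is controlled by averages of $L^{1/2}u$. This removes the reverse inequality, the operator $\nabla L^{-1}\operatorname{div}$, and duality. Harmonic replacement is used in [BF], where the error is controlled by $Lu$ instead.
- **Lemma 2.** The real-variable lemma of Caffarelli–Peral [CP] and Shen [Sh] holds with no loss of exponent. This removes self-improvement and interpolation. The proof uses stopping balls as in [AM], with a logarithmic gain akin to the mechanism behind Gehring's lemma.

The restriction $p<n$ enters once, through Hardy's inequality, whose role in exterior problems is familiar from [KVZ]. For the converse we use the reproducing formula of [CJKS], and include its proof.

Section 6 is not needed for the Theorem. It gives a short proof of the reverse inequality [JL, Theorem 1.3].

## 2. Notation and classical tools

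Functions on $\Omega$, and their gradients, are extended by zero. Implicit constants do not depend on the functions or balls involved. For a ball $B$, whose radius is denoted by $r$, put
$$[v]_{q,B}=\Big(\frac1{|B|}\int_B|v|^q\Big)^{1/q},\qquad v^*(B)=\sup_{t\ge1}\,[v]_{2,tB},$$
$$V_B=\{\varphi\in V:\varphi=0\text{ a.e. outside }B\}.$$
Balls centred in $\overline\Omega$ satisfy $|\Omega\cap B|\simeq|B|$. So the inequality in $(RH_p)$ reads $[\nabla h]_{p,B}\lesssim r^{-1}[h]_{1,\alpha B}$.

We use four classical facts.

**(G) Gaussian upper bound** [D, Chapters 2–3]. The kernel of $e^{-tL}$ is bounded in absolute value by $Ct^{-n/2}e^{-c|x-y|^2/t}$ for all $t>0$. Hence $\|e^{-tL}\|_{q\to s}\lesssim t^{-\frac n2(\frac1q-\frac1s)}$ for $1\le q\le s\le\infty$.

**(P) Poincaré inequality.** There is $\kappa\ge1$ such that, for each $u\in H^1(\Omega)$ and each ball $B$, some constant $c$ satisfies
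$$\|u-c\|_{L^2(\Omega\cap B)}\lesssim r\|\nabla u\|_{L^2(\Omega\cap\kappa B)}.$$
One may take $c=0$ if $u\in H_0^1(\Omega)$, $B$ is centred on $\partial\Omega$, and $r\le1$.

**(H) Hardy inequality** [SW]. If $I_1f(x)=\int|x-y|^{1-n}f(y)\,dy$, then $\||x|^{-1}I_1f\|_p\lesssim\|f\|_p$ for $1<p<n$.

**(W) Finite propagation speed** [Si]. If $\psi\in L^2(\Omega)$ vanishes outside $B(x,r)$, then $\cos(t\sqrt L)\psi$ vanishes outside $B(x,r+\sqrt\Lambda\,|t|)$.

For completeness, here is why (G) and (P) hold at all scales on $\Omega$. Take an open ball $B_0\supset\Omega^c$. Then $U=\Omega\cap B_0$ is a bounded connected Lipschitz domain. Let $S$ be its Stein extension operator, which is bounded on $L^1$ and $H^1$ [St, Chapter VI]. Extend $u\in H^1(\Omega)$ to $\Omega^c$ by $u_U+S(u-u_U)$, where $u_U$ is the mean over $U$. The extension $\tilde u$ satisfies
$$\|\tilde u\|_1\lesssim\|u\|_1,\qquad\|\nabla\tilde u\|_{L^2(\Omega^c)}\lesssim\|\nabla u\|_{L^2(U)}.$$
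Thus Nash's inequality passes from $\mathbb R^n$ to $\Omega$, and the Nash–Davies method gives (G). The Euclidean Poincaré inequality for $\tilde u$ gives (P) when $B\subset\Omega$ or $U\subset\kappa B$. For large $\kappa$, this leaves only small balls meeting $\partial\Omega$, where one flattens the boundary. The last assertion of (P) holds because there $|B\setminus\Omega|\simeq|B|$.

For $u\in V$, the spectral theorem gives
$$u=\frac1{\sqrt\pi}\int_0^\infty e^{-tL}L^{1/2}u\,\frac{dt}{t^{1/2}},\qquad L^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-tL}u)\,\frac{dt}{t^{3/2}},$$
as improper integrals in $L^2$. Inserting (G) and integrating in $t$, we obtain
$$|u|\lesssim I_1|L^{1/2}u|\quad\text{a.e.},\tag{1}$$
$$|L^{1/2}u(x)|\lesssim\int\frac{|u(y)|}{|x-y|^{n+1}}\,dy\quad\text{for a.e. }x\text{ with }u(x)=0.\tag{2}$$

Finally, for $\varphi\in V_B$, the inequality $1\le e^{-s}+s$ and (G) give
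$$\|\varphi\|_2^2\le\langle e^{-tL}\varphi,\varphi\rangle+t\,a(\varphi,\varphi)\le Ct^{-n/2}|B|\,\|\varphi\|_2^2+t\,a(\varphi,\varphi).$$
Taking $t$ to be a large multiple of $r^2$ yields
$$\|\varphi\|_2\lesssim r\|\nabla\varphi\|_2\qquad(\varphi\in V_B).\tag{3}$$

## 3. Two lemmas

**Lemma 1.** *Let $u\in V$, let $f=L^{1/2}u$, and let $B$ be a ball. There is $w\in V_B$ such that $u-w$ is a solution in $B$ and*
$$[\nabla w]_{2,B}+r^{-1}[w]_{2,B}\lesssim f^*(B).$$

*Proof.* By (3), $V_B$ is a Hilbert space under $a$. Choose $w\in V_B$ with $a(w,\varphi)=a(u,\varphi)$ for all $\varphi\in V_B$. Then $u-w$ is a solution in $B$, and
$$\|\nabla w\|_2^2\simeq a(w,w)=a(u,w)=\int f\,L^{1/2}w .$$
On $2B$ use Cauchy–Schwarz and $\|L^{1/2}w\|_2\simeq\|\nabla w\|_2$. Outside $2B$ apply (2) to $w$ and split into dyadic annuli. This gives
$$\|\nabla w\|_2^2\lesssim\|f\|_{L^2(2B)}\|\nabla w\|_2+\|w\|_1\sum_{k\ge2}\frac{[f]_{1,2^kB}}{2^kr}.$$
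By (3), $\|w\|_1\lesssim r|B|^{1/2}\|\nabla w\|_2$. Hence $\|\nabla w\|_2\lesssim|B|^{1/2}f^*(B)$, and (3) gives the bound for $w$ itself. ∎

**Lemma 2.** *Let $2<p<\infty$ and let $F,g\in L^2(\mathbb R^n)$ be nonnegative. Suppose that on every ball $B$ we have $F\le H+E$, with functions $H,E\ge0$ depending on $B$, such that*
$$[H]_{p,B}\le C_0\big(F^*(B)+g^*(B)\big),\qquad[E]_{2,B}\le C_0\,g^*(B).\tag{4}$$
*Then $\|F\|_p\le C(n,p,C_0)\|g\|_p$.*

*Proof.* Let $K>1$, to be chosen, and put $W=F+K^{p/2}g$. The constants $C$ below depend only on $n,p,C_0$. The increasing function $\Phi_t(s)=s^2\min(s,t)^{p-2}$ satisfies
$$\Phi_t(s)=\min(s^p,t^{p-2}s^2),\qquad\Phi_t(s+s')\le2^p\big(\Phi_t(s)+\Phi_t(s')\big).\tag{5}$$

Fix $\lambda>0$. For a.e. $x\in\{F>\lambda\}$, the continuous function $r\mapsto[W]_{2,B(x,r)}$ exceeds $\lambda$ for small $r$ and tends to $0$ at infinity. The largest radius at which it equals $\lambda$ gives a ball $B_x$ with
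$$[W]_{2,B_x}=W^*(B_x)=\lambda,\qquad|B_x|\le\lambda^{-2}\|W\|_2^2 .$$
By Vitali's lemma, there are disjoint balls $B_j$ among these such that the $5B_j$ cover almost all of $\{F>\lambda\}$.

We have $F^*(5B_j)\le\lambda$ and $g^*(5B_j)\le K^{-p/2}\lambda$. So (4) on $5B_j$, together with (5), gives
$$\int_{5B_j}\Phi_{K\lambda}(F)\le2^p\int_{5B_j}\big(H^p+(K\lambda)^{p-2}E^2\big)\le C\lambda^p|B_j|.$$
Since $\int_{B_j}W^2=\lambda^2|B_j|$, we also have $\frac34\lambda^2|B_j|\le\int_{B_j\cap\{W>\lambda/2\}}W^2$. Summing over $j$,
$$\int_{\{F>\lambda\}}\Phi_{K\lambda}(F)\le C\lambda^{p-2}\int_{\{W>\lambda/2\}}W^2.\tag{6}$$

Integrate (6) against $d\lambda/\lambda$ over $(0,N)$ and use Tonelli's theorem. On the left, at a point where $s=\min(F,N)>0$, keep only the range $s/K<\lambda<s$. In this range $F>\lambda$ and $\Phi_{K\lambda}(F)\ge\Phi_N(F)$. We obtain
$$\log K\int\Phi_N(F)\le C\int\Phi_N(W)\le C\int\Phi_N(F)+CK^{p^2/2}\int g^p,$$
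where the last step uses (5). The integral $\int\Phi_N(F)$ is finite because $F\in L^2$. Choose $K$ with $\log K=C+1$, absorb the first term on the right, and let $N\to\infty$. ∎

## 4. Proof that $(RH_p)$ implies $(R_p)$

Put $\omega(x)=(1+|x|)^{-1}$ in the Dirichlet case and $\omega=0$ in the Neumann case. For $u\in V$, we verify (4) with
$$F=|\nabla u|,\qquad g=|L^{1/2}u|+\omega|u|.$$

*It suffices to treat admissible balls.* If $B$ misses $\Omega$, then $F=0$ on $B$. Otherwise, if $B$ is not admissible, it lies in the admissible ball $B'=B(z,(1+\beta)r)$. Here we choose $z\in\beta B\cap\partial\Omega$ in the Dirichlet case and $z\in B\cap\Omega$ in the Neumann case. Since $tB'\subset2(1+\beta)tB$ for $t\ge1$, condition (4) for $B'$ implies (4) for $B$ with a larger constant.

So let $B$ be admissible. Lemma 1 on $\beta B$ gives $u=h+w$, where $h$ is a solution in $\beta B$ and
$$[\nabla w]_{2,\beta B}+r^{-1}[w]_{2,\beta B}\lesssim g^*(B).$$
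Take $H=|\nabla h|$ and $E=|\nabla w|$. The bound for $E$ in (4) is immediate.

To bound $H$, we choose a constant $c$ such that $h-c$ is still a solution in $\beta B$ and
$$r^{-1}[(u-c)1_\Omega]_{2,\alpha B}\lesssim F^*(B)+g^*(B).$$

- In the Neumann case, or if $\beta B\subset\Omega$, constants are solutions. Apply (P) to $\alpha B$.
- For a Dirichlet boundary ball with $\alpha r\le1$, apply (P) with $c=0$.
- For a Dirichlet boundary ball with $\alpha r>1$, take $c=0$. Since $\partial\Omega$ is bounded, $r^{-1}\lesssim\omega$ on $\alpha B$, and so $r^{-1}|u|\lesssim g$ there.

Applying $(RH_p)$ to $h-c=(u-c)-w$ now gives
$$[H]_{p,B}\lesssim r^{-1}[(u-c)1_\Omega]_{2,\alpha B}+r^{-1}[w]_{2,\alpha B}\lesssim F^*(B)+g^*(B).$$
This proves (4). By Lemma 2,
$$\|\nabla u\|_p\lesssim\|L^{1/2}u\|_p+\|\omega u\|_p\qquad(u\in V).\tag{7}$$
In the Neumann case the last term is zero. In the Dirichlet case $p<n$, so (1) and (H) bound it by $C\|L^{1/2}u\|_p$.

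Finally, let $f\in L^2\cap L^p$. By the spectral theorem, $f_t=f-e^{-tL}f$ lies in the range of $L^{1/2}$ and tends to $f$ in $L^2$ as $t\to\infty$. We have shown that $\|\nabla L^{-1/2}f_t\|_p\lesssim\|f_t\|_p\lesssim\|f\|_p$. Fatou's lemma along a subsequence gives $(R_p)$. ∎

## 5. Proof that $(R_p)$ implies $(RH_p)$

Fix any $1<\gamma<\alpha<\beta$, and let $h$ be a solution in $\beta B$. Choose $\eta\in C_c^\infty(\alpha B)$ with $0\le\eta\le1$ and $\eta=1$ on $\gamma B$. Then $v=\eta h\in V$ satisfies $a(v,\varphi)=0$ for all $\varphi\in V_{\gamma B}$.

Put $\varepsilon=(\gamma-1)/\sqrt\Lambda$. Let $\psi\in L^2(\Omega\cap B)$ and $|t|\le\varepsilon r$. By the spectral theorem, the function
$$\varphi=\int_0^t(t-s)\cos(s\sqrt L)\psi\,ds$$
lies in the domain of $L$, and $L\varphi=\psi-\cos(t\sqrt L)\psi$. By (W), $\varphi\in V_{\gamma B}$. Hence
$$\langle v-\cos(t\sqrt L)v,\psi\rangle=a(v,\varphi)=0.$$
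Thus $\cos(t\sqrt L)v=h$ on $\Omega\cap B$.

Choose $\theta\in C_c^\infty(-\varepsilon,\varepsilon)$ with $\int\theta=1$, and define the Schwartz function $m(s)=\int\theta(t)\cos(ts)\,dt$. Then $u=m(r\sqrt L)v\in V$ also equals $h$ on $\Omega\cap B$. Write
$$rL^{1/2}u=J\,b(r\sqrt L)\,Jv,\qquad J=(1+r^2L)^{-n},\qquad b(s)=s(1+s^2)^{2n}m(s).$$
Since $b$ is bounded, $b(r\sqrt L)$ is bounded on $L^2$ uniformly in $r$. Since $J=\Gamma(n)^{-1}\int_0^\infty t^{n-1}e^{-t}e^{-tr^2L}\,dt$, (G) gives
$$\|J\|_{1\to2}\lesssim r^{-n/2},\qquad\|J\|_{2\to p}\lesssim r^{n/p-n/2}.$$
Therefore $(R_p)$ yields
$$\|\nabla h\|_{L^p(\Omega\cap B)}\le\|\nabla u\|_p\lesssim\|L^{1/2}u\|_p\lesssim r^{n/p-n-1}\|h\|_{L^1(\Omega\cap\alpha B)}.$$
This is $(RH_p)$, and the Theorem is proved. ∎

## 6. Complement: the reverse inequality

The bound (2) also gives [JL, Theorem 1.3] quickly. The argument is a Lipschitz truncation form of the Sobolev Calderón–Zygmund decomposition used in [AC], with a Hardy term as in [ABHR].

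**Proposition.** *In the Dirichlet case, for $n\ge2$ and $1<p<\infty$,*
$$\|L^{1/2}u\|_p\lesssim\|\nabla u\|_p\qquad(u\in C_c^\infty(\Omega)).$$
*The estimate therefore extends to the completion $\dot W_0^{1,p}(\Omega)$.*

*Proof.* For $p\ge2$ we argue as in [JL]. The claim follows from the identity $\langle L^{1/2}u,f\rangle=\int A\nabla u\cdot\nabla L^{-1/2}f$ and the known boundedness of $\nabla L^{-1/2}$ on $L^q$ for $1<q\le2$ [Si].

Let $1<p<2$. Let $M$ be the Hardy–Littlewood maximal operator and put
$$G=C_1\big(M|\nabla u|+\omega|u|\big)1_\Omega .$$
Since $p<n$, the maximal and Hardy inequalities give $\|G\|_p\lesssim\|\nabla u\|_p$. For $C_1$ large, we have $|\nabla u|\le G$ and
$$|u(x)-u(y)|\le|x-y|\big(G(x)+G(y)\big)\qquad(x,y\in\mathbb R^n).\tag{8}$$

Indeed, (8) with $C(n)M|\nabla u|$ in place of $G$ is the classical pointwise Sobolev inequality. So it remains to check that $|u(x)|\le d\,G(x)$ for $x\in\Omega$, where $d=\operatorname{dist}(x,\Omega^c)$. If $d\ge1$, this follows from $1+|x|\lesssim d$. If $d<1$, then $u$ vanishes on a fixed proportion of $B(x,2d)$, so
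$$|u(x)|\lesssim d^{-n}\int_{B(x,2d)}|u(x)-u(y)|\,dy\lesssim d\,M|\nabla u|(x).$$

Fix $\lambda>0$. The set $O=\{G>\lambda\}$ is a bounded open subset of $\Omega$. By (8), $u|_{O^c}$ has a $2\lambda$-Lipschitz extension $v$ to $\mathbb R^n$. It has compact support and vanishes on $\Omega^c$, so $v\in V$. Also $|\nabla v|\le2\min(G,\lambda)$ a.e.

The function $w=u-v$ vanishes outside $O$. For $y\in O$, comparison with a nearest point of $O^c$ gives $|w(y)|\le4G(y)\operatorname{dist}(y,O^c)$. Hence, by (2),
$$\int_{\Omega\setminus O}|L^{1/2}w|\lesssim\int_O\frac{|w(y)|}{\operatorname{dist}(y,O^c)}\,dy\lesssim\int_OG.$$
Chebyshev's inequality now yields
$$\begin{aligned}|\{|L^{1/2}u|>2\lambda\}|&\le|O|+\lambda^{-2}a(v,v)+\lambda^{-1}\int_{\Omega\setminus O}|L^{1/2}w|\\&\lesssim\lambda^{-2}\int_{\{G\le\lambda\}}G^2+\lambda^{-1}\int_{\{G>\lambda\}}G.\end{aligned}$$
Multiply by $\lambda^{p-1}$ and integrate. Since $1<p<2$, this gives $\|L^{1/2}u\|_p\lesssim\|G\|_p\lesssim\|\nabla u\|_p$. ∎
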